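# Sieve QLR inference without the $n^{-1/4}$ rate: severely ill-posed quantile IV and a sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic normality, Wilks' theorem and bootstrap validity for sieve minimum distance inference in nonlinear conditional moment models whose criterion need not be locally quadratic in the parameter. For nonparametric quantile instrumental variables (NPQIV), this covers exponentially ill-posed problems with finitely smooth structural functions, which Chen and Pouzo (2015) exclude. The required smoothness is governed by a relative curvature exponent $b$, not by the degree of ill-posedness. The threshold is sharp: below it, the test can reject a true null with probability tending to one, for every diverging sieve dimension with bounded standard error.

## 1. Known results and what is new

Consider $E[\rho(Z,\alpha_0)\mid X]=0$ and a functional $\phi(\alpha_0)$ that need not be $\sqrt n$-estimable. Chen and Pouzo (2015; "CP" below) prove that the plug-in sieve estimator is asymptotically normal, that the optimally weighted sieve quasi likelihood ratio (QLR) is asymptotically $\chi^2$, and that its bootstrap is valid (their Theorems 4.1, 4.3 and 5.3).

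They assume that the population criterion is equivalent to its linearization (Assumption 3.4(ii)), and that the sample criterion is locally quadratic along a line (Assumption 3.6). For NPQIV they verify the latter under a strong-norm rate $o(n^{-1/4})$ (Condition 6.3). For singular values $j^{-a}$, this forces Hölder smoothness $\varsigma>a+1/2$. For singular values $e^{-aj}$, it excludes every finite $\varsigma$, as they point out.

The closest other results are the following.

- Chen and Christensen (2018) cover severe ill-posedness for the *linear* IV model.
- Gagliardini and Scaillet (2012) prove pointwise normality of a Tikhonov NPQIV estimator under a source condition.
- Chen, Pouzo and Powell (2019) prove normality and Wilks' theorem for NPQIV average derivatives. Their Remark 6.2 notes that their rate conditions rule out the severe case.
- Chernozhukov, Newey and Santos (2023) allow constraints and partial identification. They also linearize the moments in the parameter.
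- Kankanala (2025) proves a quasi-Bayesian Bernstein–von Mises theorem. It reaches severely ill-posed models under a tangential cone condition (Hanke, Neubauer and Scherzer, 1995), which bounds the nonlinear remainder by a small multiple of the linear term.

This paper proves the following.

1. **A general theorem** (Theorem 1). CP's conclusions hold without Assumptions 3.4(ii) and 3.6(i), without a tangential cone condition, and without any polynomial convergence rate. The $n^{-1/4}$ condition reappears as a worst-case way to check our hypotheses.
2. **NPQIV at any degree of ill-posedness** (Theorem 2). In the basic case, with as many instruments as parameters, $\varsigma>\max(b,1)$ suffices.
3. **Values of $b$** (Section 4). With stable sieves, latent index models have $b$ arbitrarily close to $1$, however ill-posed they are. Corollary 1 checks every hypothesis in an exponentially ill-posed model, for every $\varsigma>1$. In that model CP's assumptions and the tangential cone condition can be shown to fail. Also, analytic triangular models on the circle have finite $b$ at almost every quantile.
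4. **Sharpness** (Theorem 3). In an explicit, globally identified family, Wilks' theorem holds for $\varsigma>b$ and fails for $\varsigma<b$.

We use series instruments, a bounded parameter set and deterministic sieve dimensions. CP's high-level theory also allows other first stages, so the two sets of hypotheses are not nested.

Several ideas are borrowed. The split into tangential and normal curvature is due to Bates and Watts (1980); see also Andrews and Mikusheva (2016). Measuring a remainder after inverting the derivative follows Deuflhard and Heindl (1979). Proposition 1 is a form of range invariance (Kaltenbacher, Neubauer and Scherzer, 2008). Lemma 1 resembles the multilevel arguments of de Hoop, Qiu and Scherzer (2015). CP already use Brouwer's theorem to satisfy nonlinear constraints.

## 2. The general theorem

### Setting

The data are i.i.d. Constants $c,C>0$ may change from line to line, and probabilities are outer where necessary.

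Let $\mathcal A\ni\alpha_0$ be a bounded subset of a space with norm $\|\cdot\|$, and write $\delta=\alpha-\alpha_0$. For $k$ in an infinite set of integers, $V_k$ is a $k$-dimensional subspace and $\mathcal A_k=\mathcal A\cap V_k$. The next admissible dimension is $k^+$. We take $k=k_n\to\infty$ and often drop this subscript.

With a series first stage, CP's criterion is a quadratic form in the sample mean of $p(X)\otimes\rho(Z,\alpha)$. Absorbing the square root of the population weight matrix into the moments, write it as
$$\hat Q(\alpha)=\hat g(\alpha)'\hat\Gamma\hat g(\alpha),\qquad \hat g(\alpha)=\frac1n\sum_i\psi_k(Z_i,\alpha)\in\mathbb R^{J}.$$
The instruments are nested, so $\psi_j=M_{jk}\psi_k$ for some matrices $M_{jk}$, $j\le k$, with $M_{kk}=I$.

Let $\hat\alpha$ minimize $\hat Q$ over $\mathcal A_k$ up to $o_P(1/n)$, which allows a negligible penalty. With $\inf\emptyset=\infty$, define
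$$\mathrm{QLR}(c)=n\Big(\inf_{\alpha\in\mathcal A_k,\ \phi(\alpha)=c}\hat Q(\alpha)-\inf_{\mathcal A_k}\hat Q\Big).$$

Assume $g_k=E\psi_k$ is continuous, and that its pathwise derivative $G_k$ at $\alpha_0$ is linear and injective on $V_k$. Define
$$L_ky=\arg\min_{v\in V_k}|y-G_kv|,\quad P_k=L_kG_k,\quad \Pi_k=G_kL_k,\quad R_k(\alpha)=g_k(\alpha)-G_k\delta .$$
Thus $P_k$ is the population two-stage least squares projection onto $V_k$, and $\Pi$ is the orthogonal projection onto $GV_k$. Put $\Pi^\perp=I-\Pi$. We have the identity
$$\delta=L_kg_k(\alpha)-L_kR_k(\alpha)+(I-P_k)\delta. \tag{1}$$
For $\alpha\in V_k$, the last term has norm $B_k:=\|P_k\alpha_0-\alpha_0\|$. Set
$$N(y)=\max_{j\le k}\|L_jM_{jk}y\|,\qquad \sigma_k=\sup_{|y|=1}N(y),\qquad \varepsilon_n=\sigma_k/\sqrt n,$$
$$\xi=\sqrt n\,\hat g(\alpha_0),\qquad e(\alpha)=\sqrt n\{\hat g(\alpha)-g(\alpha)\}-\xi .$$

Let $\phi:\mathcal A\to\mathbb R^d$ be continuous, with $d$ fixed, and let its derivative $\dot\phi$ at $\alpha_0$ map $V_k$ onto $\mathbb R^d$. Put
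$$\Omega=(\dot\phi L)(\dot\phi L)',\qquad H=\Omega^{-1/2}\dot\phi L,\qquad t(c)=\sqrt n\,\Omega^{-1/2}\{c-\phi(\alpha_0)\}.$$
Then $HH'=I_d$ and $H\Pi=H$. When $\operatorname{Var}\xi=I$, the matrix $\Omega$ is the sieve variance.

### Assumptions

There are positive numbers $\varrho_j$, radii $r_n\le\bar r_n\le\varrho_k$, and numbers $q_n\ge1$ with the properties below. Write
$$\mathcal B_n=\{\alpha\in V_k:\|\delta\|\le r_n\},\qquad \nu(\alpha)=1+\|\delta\|/r_n.$$

**(A1) Identification.** For each $\epsilon>0$, $\liminf_k\inf\{|g_k(\alpha)|:\alpha\in\mathcal A,\ \|\delta\|\ge\epsilon\}>0$.

**(A2) Relative curvature.** For all large $j$ and all $\alpha\in\mathcal A$, $\|(I-P_j)\delta\|\le\varrho_{j^+}/4$. Moreover, $\|L_jR_j(\alpha)\|\le\|\delta\|/4$ whenever $\|\delta\|\le\varrho_j$.

**(A3) Scales.** Eventually $\mathcal B_n\subset\mathcal A$. Also,
$$n^{-1/2}+B_k+\varepsilon_n=o(r_n),\qquad q_n\varepsilon_n=o(\bar r_n),\qquad J+q_n^2=o(n),$$
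$$J-k+n\sup_{\mathcal B_n}|\Pi^\perp g|^2=O(q_n^2).$$

**(A4) Normal curvature** (void if $J=k$). Uniformly over $\alpha'\in\mathcal B_n$ and $\alpha\in\mathcal A_k$ with $\|\delta\|\le\bar r_n$,
$$q_n|\Pi^\perp\{g(\alpha)-g(\alpha')\}|\le o(1)\big(|\Pi\{g(\alpha)-g(\alpha')\}|+\nu(\alpha)^2/\sqrt n\big).$$

**(A5) Bias.** $\sup_{\mathcal B_n}|t(\phi(\alpha))-\sqrt n\,Hg(\alpha)|\to0$.

**(A6) Noise.** $\|\operatorname{Var}\xi\|_{op}=O(1)$, and
$$N(\xi)=o_P(\sqrt n\,r_n),\qquad q_n\sup_{\mathcal A_k}|e|/\nu=o_P(1),\qquad q_n^2\|\hat\Gamma-I\|_{op}=o_P(1).$$

By (1), the expression in (A5) equals
$$\sqrt n\,\Omega^{-1/2}\big[\{\phi(\alpha)-\phi(\alpha_0)-\dot\phi\delta\}+\dot\phi(P_k\alpha_0-\alpha_0)-\dot\phi LR(\alpha)\big]. \tag{2}$$
Its first two terms correspond to CP's Assumption 3.5(ii)–(iii).

The assumptions allow $\sqrt n|R|$ to diverge. To recover the usual condition, suppose only that $|R(\alpha)-R(\alpha')|\le C(\|\delta\|+\|\delta'\|)\|\alpha-\alpha'\|$. Then $\sqrt n\,\bar r_n^2\to0$ controls the last term of (2). It also gives (A4), because $\|\alpha-\alpha'\|\le\sigma_k|G(\alpha-\alpha')|$ and $q_n\sigma_k\bar r_n=o(\sqrt n\,\bar r_n^2)$.

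**Theorem 1.** Under (A1)–(A6):

(i) $t(\phi(\hat\alpha))=-H\xi+o_P(1)$.

(ii) For each $M<\infty$, uniformly over all $c$ with $|t(c)|\le M$ or $\mathrm{QLR}(c)\le M$,
$$\mathrm{QLR}(c)=|t(c)+H\xi|^2+o_P(1).$$

(iii) $\|\hat\alpha-\alpha_0\|=o_P(r_n)$, and $\|\hat\alpha-\alpha_0+n^{-1/2}L\xi\|\le B_k+\|LR(\hat\alpha)\|+o_P(\varepsilon_n)$.

(iv) Let a superscript $B$ denote replacing $\psi_k(Z_i,\cdot)$ by $\omega_i\psi_k(Z_i,\cdot)$, where the weights are i.i.d. with mean one and independent of the data. If (A6) also holds for these moments, then
$$t(\phi(\hat\alpha^B))-t(\phi(\hat\alpha))=-H(\xi^B-\xi)+o_P(1),\qquad \mathrm{QLR}^B(\phi(\hat\alpha))=|H(\xi^B-\xi)|^2+o_P(1).$$

In particular, if $H\xi\Rightarrow N(0,I_d)$, then the plug-in estimator is asymptotically normal and $\mathrm{QLR}(\phi(\alpha_0))\Rightarrow\chi^2_d$.

The following stability estimate replaces CP's Assumption 3.4(ii).

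**Lemma 1.** Under (A2) there is $\epsilon_0>0$ such that, for all large $k$ and all $\alpha\in\mathcal A_k$ with $\|\delta\|\le\epsilon_0$,
$$\|\delta\|\le2B_k+2N(g_k(\alpha)).$$

*Proof.* Let (A2) hold from level $j_0$ on, and put $\epsilon_0=\varrho_{j_0}$. Let $j$ be the largest level in $[j_0,k]$ with $\|\delta\|\le\varrho_j$. Identity (1) at level $j$ gives
$$\tfrac34\|\delta\|\le N(g_k(\alpha))+\|(I-P_j)\delta\|.$$
If $j=k$, the last term is $B_k$. Otherwise it is at most $\varrho_{j^+}/4<\|\delta\|/4$. ∎

### Proof of Theorem 1

*Step 1: nonlinear coordinates.* Put $A(\alpha)=\sqrt n\,\Pi\hat g(\alpha)$ and
$$z(\alpha)=\sqrt n\,\Pi g(\alpha)+H'\{t(\phi(\alpha))-\sqrt n\,Hg(\alpha)\}\in GV_k .$$
By construction, (A5) and (A6),
$$Hz(\alpha)=t(\phi(\alpha)),\qquad \sup_{\mathcal B_n}|A-\Pi\xi-z|=o_P(1). \tag{3}$$

We claim that, for large $n$, every $y\in GV_k$ with $\|Ly\|\le\sqrt n\,r_n/2$ lies in $z(\mathcal B_n)$. Consider the continuous map $\alpha\mapsto\alpha+n^{-1/2}L\{y-z(\alpha)\}$ on $\mathcal B_n$. This set is compact and convex, and it contains $P_k\alpha_0$. By (1), (A2) and (A5), the image lies in $V_k$ within distance
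$$r_n/4+B_k+r_n/2+o(\varepsilon_n)\le r_n$$
of $\alpha_0$. Brouwer's theorem gives a fixed point. There $z(\alpha)=y$, since $L$ is injective on $GV_k$. This proves the claim.

Note that $H\xi=O_P(1)$ and $\|L\xi\|=o_P(\sqrt n\,r_n)$. So, with probability tending to one, the claim applies to $y=-\Pi\xi$, and also to $y=-\Pi\xi+H'\{t(c)+H\xi\}$ for all $|t(c)|\le M$. By (3), we obtain $\alpha^\circ,\alpha_c\in\mathcal B_n$ such that, uniformly in these $c$,
$$A(\alpha^\circ)=o_P(1),\qquad \phi(\alpha_c)=c,\qquad |A(\alpha_c)|=|t(c)+H\xi|+o_P(1). \tag{4}$$

*Step 2: the normal component.* Put $\zeta=\sqrt n\,\Pi^\perp\hat g(\alpha^\circ)$ and $u(\alpha)=\sqrt n\,\Pi^\perp\hat g(\alpha)-\zeta$. Since $E|\Pi^\perp\xi|^2\le C(J-k)$, (A3) and (A6) give $|\zeta|=O_P(q_n)$.

Uniformly over $\alpha\in\mathcal A_k$ with $\|\delta\|\le\bar r_n$, we have $\sqrt n|\Pi\{g(\alpha)-g(\alpha^\circ)\}|\le|A|+o_P(\nu)$. Hence (A4) and (A6) give
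$$n|\hat g|^2=|\zeta|^2+|A|^2+2\zeta'u+|u|^2,\qquad q_n|u|\le o_P(1)(|A|+\nu^2). \tag{5}$$
By (A6), $n\hat Q=n|\hat g|^2+o_P(1)$ wherever either quantity is $O_P(q_n^2)$. Therefore
$$n\hat Q=|\zeta|^2+|A|^2+o_P(1)\quad\text{uniformly on subsets of }\mathcal B_n\text{ on which }\sup|A|=O_P(1). \tag{6}$$

*Step 3: localization.* Fix $M$ and let $\mathcal S_M=\{\alpha\in\mathcal A_k:n\hat Q(\alpha)\le|\zeta|^2+M\}$. All bounds in this step are uniform on $\mathcal S_M$.

We have $\sqrt n|\hat g|=O_P(q_n)$, $|\xi|=O_P(\sqrt J)$ and $\sqrt n\,g=\sqrt n\,\hat g-\xi-e$. As $\mathcal A$ is bounded, $\nu=o(\sqrt n)$. So $|g|=o_P(1)$, and (A1) gives $\|\delta\|=o_P(1)$. Lemma 1 now yields
$$\|\delta\|\le o_P(r_n)+\varepsilon_n\{O_P(q_n)+o_P(\nu)\}.$$
Since $\varepsilon_n\nu=o(r_n)+o(\|\delta\|)$, it follows that $\|\delta\|=o_P(\bar r_n)$.

Thus (5) applies. It gives $|A|^2\le M+o_P(1)(|A|+\nu^2)$, so $|A|\le O(1)+o_P(\nu)$. By (1) and (A2) at level $k$,
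$$\tfrac34\|\delta\|\le B_k+n^{-1/2}\|L(A-\xi-e)\|\le o_P(r_n)+o_P(\|\delta\|).$$
Hence $\sup_{\mathcal S_M}\|\delta\|=o_P(r_n)$ and $\sup_{\mathcal S_M}|A|=O_P(1)$.

*Step 4: conclusion.* By Step 3, (6) holds on $\mathcal S_M$. By (3), uniformly on $\mathcal S_M$,
$$|A(\alpha)|\ge|HA(\alpha)|=|t(\phi(\alpha))+H\xi|+o_P(1). \tag{7}$$
Comparison with $\alpha^\circ$ gives $n\inf\hat Q=|\zeta|^2+o_P(1)$ and $A(\hat\alpha)=o_P(1)$. Then (7) gives (i), and (1) gives (iii).

For (ii), first take $|t(c)|\le M$. The upper bound follows from (4) and (6). For the lower bound, choose $M'$ so that $(M+|H\xi|)^2\le M'$ with probability as close to one as desired. On that event, points outside $\mathcal S_{M'}$ satisfy $n\hat Q\ge|\zeta|^2+|t(c)+H\xi|^2$. Points inside with $\phi(\alpha)=c$ satisfy the same bound up to $o_P(1)$, by (6) and (7).

If instead $\mathrm{QLR}(c)\le M$, then with probability tending to one $c\in\phi(\mathcal S_{M+1})$. So (7) gives $t(c)=O_P(1)$ uniformly, and the first case applies.

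For (iv), the weighted moments have the same mean $g$. Apply (i) and (ii) to them, with $c=\phi(\hat\alpha)$. ∎

## 3. Quantile IV

Let $Y=h_0(W)+U$ with $P(U\le0\mid X)=\gamma$. The regressor $W$ takes values in a compact interval or in the circle $\mathbb T=\mathbb R/\mathbb Z$. From now on, $\|\cdot\|$ is the supremum norm on bounded Borel functions, and $\delta=h-h_0$.

Fix non-integers $1<s<\varsigma$. The parameter set is the Hölder ball $\mathcal H=\{h:\|h\|_{C^s}\le D\}$. Let $m(X,h)=P(Y\le h(W)\mid X)-\gamma$. Let $p_1,p_2,\dots$ be an orthonormal basis of $L^2(X)$, and $p=(p_1,\dots,p_J)'$. CP's optimally weighted criterion corresponds to
$$\psi_k(Z,h)=\frac{p(X)\,(1\{Y\le h(W)\}-\gamma)}{\sqrt{\gamma(1-\gamma)}},\qquad \hat\Gamma=\Big(\frac1n\sum_ip(X_i)p(X_i)'\Big)^{-}.$$
We keep the setting of Section 2. The exponents $\lambda,\theta,\iota,b$ below are nonnegative.

**(Q1)** We have $h_0\in C^\varsigma$ and $\|h_0\|_{C^s}<D$, and $h_0$ is the only zero of $m$ in $\mathcal H$. Also $P(|U|\le r\mid X)\le Cr$ for all $r>0$, and $P(Y=h(W))=0$ for each $h\in\mathcal H$. The derivative $T$ of $m$ at $h_0$ is a bounded operator into $L^2(X)$.

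**(Q2)** The spaces $V_k$ are nested and $k^+\le Ck$. They satisfy the Jackson and Bernstein inequalities
$$\inf_{v\in V_k}\|h-v\|\le Ck^{-\tau}\|h\|_{C^\tau}\quad(\tau=s,\varsigma),\qquad \|v\|_{C^s}\le Ck^s\|v\|\quad(v\in V_k).$$
The number $J=J_k$ is nondecreasing, $k\le J\le Ck$, and $\sup_x|p(x)|^2\le CJ$.

**(Q3)** $J-k\le Ck^\theta$, and for all bounded $v$,
$$\|P_kv\|\le Ck^\lambda\|v\|,\qquad \sigma_k|\Pi_k^\perp G_kv|\le Ck^{\theta/2}\|v\|.$$

**(Q4)** $|\dot\phi v|\le C\|v\|$ and $|\phi(h)-\phi(h_0)-\dot\phi\delta|\le C\|\delta\|^2$. Also $\sigma_k\le Ck^\iota\sigma_{\phi,k}$, where $\sigma_{\phi,k}^2$ is the least eigenvalue of $\Omega$.

**(C$_b$)** For all large $k$ and all $h\in\mathcal H$ with $\|\delta\|\le k^{-b}$,
$$\|L_kR_k(h)\|+k^{-\theta/2}\sigma_k|\Pi_k^\perp R_k(h)|\le Ck^b(\|\delta\|+k^{-s})\|\delta\| .$$

Condition (Q3) concerns only the linearized problem. It is a stability condition of the kind used by Chen and Christensen (2018). If $J=k$, one can take $\theta=0$. We call $\theta=\iota=0$ with $\lambda$ arbitrarily small the *basic case*. No growth rate is imposed on $\sigma_k$.

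**Theorem 2.** Assume (Q1)–(Q4) and (C$_b$), with
$$s>\max\{1+\theta,\ b+\theta,\ b+\lambda,\ b+\iota\}.$$
Let $k\to\infty$ satisfy
$$k^s\varepsilon_n\log k\to0,\qquad B_k=o(\sigma_{\phi,k}/\sqrt n). \tag{8}$$
Then the following hold.

- $t(\phi(\hat h))\Rightarrow N(0,I_d)$ and $\mathrm{QLR}(\phi(h_0))\Rightarrow\chi_d^2$.
- If $t(c_n)\to t_*$, then $\mathrm{QLR}(c_n)\Rightarrow\chi^2_d(|t_*|^2)$. If $|t(c_n)|\to\infty$, then $\mathrm{QLR}(c_n)\to\infty$ in probability.
- $\|\hat h-h_0+n^{-1/2}L\xi\|=o_P(\varepsilon_n)$.
- For bounded i.i.d. weights with mean and variance one, the conditional laws of $t(\phi(\hat h^B))-t(\phi(\hat h))$ and $\mathrm{QLR}^B(\phi(\hat h))$ converge in probability to $N(0,I_d)$ and $\chi_d^2$.

A sequence satisfying (8) exists if $\varsigma>s+\lambda+\iota$ and $\sigma_{k^+}/\sigma_k=k^{o(1)}$.

The last condition covers $\sigma_k\asymp k^{a}$. It also covers $\sigma_k\asymp e^{ak}$ when $k^+-k$ is bounded. Since $s$ is ours to choose, the requirement in the basic case is $\varsigma>\max(b,1)$.

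**Lemma 2.** Under (Q1) and (Q2), with or without bounded weights, for every $r>0$,
$$E\sup_{h\in V_k,\ \|\delta\|\le r}|e(h)|\le C\sqrt{J\,(r+J\log(2J)/n)}.$$

*Proof.* Symmetrize with Rademacher signs, and condition on the data and weights. Let $\Lambda$ be the largest eigenvalue of $n^{-1}\sum_i\omega_i^2p(X_i)p(X_i)'1\{|U_i|\le r\}$.

Fix a unit vector $x$. The functions $\omega\,x'p(X)(1\{Y\le h(W)\}-1\{U\le0\})$ have envelope $|\omega\,x'p(X)|1\{|U|\le r\}$, whose squared empirical norm is at most $\Lambda$. The sets $\{Y\le h(W)\}$, $h\in V_k$, have VC dimension $O(k)$. The VC entropy bound and Dudley's inequality (van der Vaart and Wellner, 1996, Theorem 2.6.4 and Corollary 2.2.8) bound the expected supremum of the Rademacher process by $C\sqrt{k\Lambda}$. By the bounded differences inequality, this supremum is sub-Gaussian about its mean, with variance proxy $C\Lambda$.

Maximizing over a $1/2$-net of at most $5^J$ unit vectors gives the bound $C\sqrt{(k+J)\Lambda}$ for the vector-valued process. Finally, the matrix Chernoff bound (Tropp, 2015, Theorem 5.1.1) gives $E\Lambda\le C(r+J\log(2J)/n)$. ∎

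*Proof of Theorem 2.* Choose $b'$ with $b<b'<s-\max(\lambda,\theta/2)$. Set
$$\varrho_j=j^{-b'},\qquad \bar r_n=\varrho_k,\qquad r_n=\varepsilon_n\log k=o(k^{-s}),\qquad q_n=k^{\theta/2}.$$
Boundedness of $T$ gives $\sigma_k\ge c$, so (8) implies $k^{2s}=o(n)$. Also $\sigma_{\phi,k}\le C\sigma_k$, so $B_k=o(\varepsilon_n)$.

*(A1).* The set $\mathcal H$ is compact, and $h\mapsto m(\cdot,h)\in L^2(X)$ is continuous by (Q1). The functions $\gamma(1-\gamma)|g_k(h)|^2$ increase to $E\,m(X,h)^2$. The convergence is uniform by Dini's theorem, and the limit vanishes only at $h_0$.

*(A2).* By (Q2) and (Q3), $\|(I-P_j)\delta\|\le Cj^{\lambda-s}=o(\varrho_{j^+})$ on $\mathcal H$. If $\|\delta\|\le\varrho_j$, then (C$_b$) gives $\|L_jR_j\|\le Cj^{b-b'}\|\delta\|$.

*(A3) and (A4).* Take $h_j\in V_j$ with $\|h_j-h_0\|\le Cj^{-\varsigma}$. Telescoping along geometrically spaced levels and using Bernstein's inequality gives $\|h_k-h_0\|_{C^s}\le Ck^{s-\varsigma}$. So on $\mathcal B_n$,
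$$\|h-h_0\|_{C^s}\le Ck^s(r_n+k^{-\varsigma})\to0,$$
and eventually $\mathcal B_n\subset\mathcal H$.

For $h\in\mathcal H\cap V_k$ we have $\Pi^\perp g(h)=\Pi^\perp G(P_kh_0-h_0)+\Pi^\perp R(h)$. The first term does not depend on $h$, and by (Q3) it is $o(q_n/\sqrt n)$. If $\|\delta\|\le\bar r_n$, then (C$_b$) and $\|\delta\|\le r_n\nu$ give
$$q_n\sqrt n\,|\Pi^\perp R(h)|\le Ck^{\theta+b-s}(\log k)\,\nu^2=o(\nu^2).$$
This proves (A4) and the last part of (A3). The other parts of (A3) are immediate.

*(A5).* On $\mathcal B_n$, the norm of (2) is at most
$$C\frac{\sqrt n}{\sigma_{\phi,k}}\,(r_n^2+B_k+k^{b-s}r_n)\le o(1)+Ck^{\iota+b-s}\log k\to0.$$

*(A6).* The following applies with or without weights. The variance of $\xi$ is $E[\omega^2]I$. Lemma 2 on dyadic shells gives
$$q_nE\sup\frac{|e|}{\nu}\le Cq_n\sum_{l\ge0}2^{-l}\sqrt{J(2^lr_n+J\log(2J)/n)}\le C\sqrt{k^{1+\theta-s}+k^{2+\theta-2s}\log k}\to0.$$
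The matrix Bernstein inequality gives $\|\hat\Gamma-I\|_{op}=O_P(\sqrt{k\log k/n})=o_P(k^{-\theta})$.

By (Q2), a grid of $O(k^s)$ points determines the norm on $V_k$ up to a factor of $2$. So $N(\xi)$ is at most twice a maximum of $O(k^{s+1})$ variables $|x'\xi|$ with $|x|\le\sigma_k$. Since $|\psi_k|\le C\sqrt J$, the scalar Bernstein inequality gives $N(\xi)=O_P(\sigma_k\sqrt{\log k})=o_P(\sqrt n\,r_n)$.

*Limit laws.* Theorem 1 now applies, and $\|LR(\hat h)\|=O_P(k^{b-s}r_n)=o_P(\varepsilon_n)$. The vectors $H\psi_k(Z_i,h_0)$ have covariance $I_d$ and norm $O(\sqrt J)=o(\sqrt n)$. Lindeberg's theorem gives $H\xi\Rightarrow N(0,I_d)$. Their empirical second moment matrix tends to $I_d$, because its entries have variance $O(J/n)$. So Lindeberg's theorem also applies to $H(\xi^B-\xi)$, conditionally on the data.

*Existence of $k_n$.* Fix $\tau\in(s,\varsigma-\lambda-\iota)$, and let $k$ be the least level with $k^\tau\sigma_k\ge\sqrt n$. Then $\varepsilon_n=k^{-\tau+o(1)}$. Since $B_k\le Ck^{\lambda-\varsigma}$, condition (8) holds. ∎

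## 4. Verifying the curvature condition

If one knows only that $|R_k(h)|\le C\|\delta\|^2$, then (C$_b$) holds whenever $\sigma_k\le Ck^b$. For $\sigma_k\asymp k^{a+1/2}$ this gives CP's exponent $a+1/2$. The true exponent is often much smaller.

### Latent index models

**Proposition 1.** Suppose there is a possibly unobserved $S$, taking values in the domain of $W$, such that:

- $X$ is independent of $(U,W)$ given $S$;
- $\operatorname{dist}(W,S)\le C_0|U|$;
- $P(U\le0\mid S)=\gamma$;
- near $0$, the variable $U$ has a conditional density $f(u\mid S)$ that is uniformly Lipschitz in $u$, with $c\le f(0\mid S)\le C$.

Then $Tv=E[f(0\mid S)v(S)\mid X]$, and (Q3) implies (C$_b$) for every $b>1+\lambda$.

The joint law of $(X,S)$, which determines the ill-posedness, is unrestricted. The structure holds for any first stage $W=\Psi(S,U)$ with $(X,S)$ independent of $U$, $\Psi(S,0)=S$, and $\Psi$ Lipschitz in $U$. It also holds in CP's Gaussian copula simulation design.

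*Proof.* Suppose $\vartheta:=C_0\operatorname{Lip}(\delta)<1$. Then
$$\{U+\vartheta|U|\le\delta(S)\}\subset\{U\le\delta(W)\}\subset\{U-\vartheta|U|\le\delta(S)\}. \tag{9}$$
The outer events have the form $\{U\le\delta(S)/(1\pm\vartheta)\}$. Define
$$\mathcal N_h(S)=\frac{P(U\le\delta(W)\mid S)-\gamma}{f(0\mid S)}.$$
Conditional independence gives $m(\cdot,h)=T\mathcal N_h$, with $T$ as stated. For small $\vartheta$ and $\|\delta\|$, (9) gives
$$\|\mathcal N_h-\delta\|\le C\{\operatorname{Lip}(\delta)+\|\delta\|\}\|\delta\|.$$
This identifies $T$ as the derivative, and it gives $R_k(h)=G_k(\mathcal N_h-\delta)$.

The interpolation inequality for Hölder norms gives $\operatorname{Lip}(\delta)\le Ck(\|\delta\|+k^{-s})$ on $\mathcal H$. This bound tends to zero when $\|\delta\|\le k^{-b}$. Now apply (Q3) to $v=\mathcal N_h-\delta$. ∎

In the rest of the paper, $X,W\in\mathbb T$, and $X$ has a density $f_X$ bounded above and away from zero. The space $V_k$ consists of the trigonometric polynomials of degree at most $K$, where $k=2K+1$. The Fourier projection $F_k$ onto $V_k$ has operator norm $O(\log k)$.

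**Corollary 1 (exponential ill-posedness).** Let $W=X+\eta+\chi(U)\bmod1$, with $X,\eta,U$ independent. Assume:

- $|Ee^{2\pi ij\eta}|\asymp e^{-a|j|}$ for some $a>0$;
- $U$ has a Lipschitz density $f_U$, with $f_U(0)>0$ and $P(U\le0)=\gamma$;
- $\chi(0)=0$ and $2D\operatorname{Lip}(\chi)<1$;
- $h_0\in C^\varsigma$ and $\|h_0\|_{C^s}<D$.

Use trigonometric polynomials as instruments, and let $\phi(h)=h(w_0)$. Suppose that either $J-k$ is bounded, or $J\le Ck$ and $s>2$. Then sequences satisfying (8) exist, and all conclusions of Theorem 2 hold for them.

*Proof.* Proposition 1 applies with $S=X+\eta$. The operator $T$ is an injective convolution, with multipliers of size $e^{-a|j|}$.

We have $\vartheta<1$ throughout $\mathcal H$. By (9), $\mathcal N_h$ has the sign of $\delta$, which proves identification. Given $S$, the equation $u=\delta(S+\chi(u))$ has a unique solution, so $P(Y=h(W))=0$. Thus (Q1) holds, and (Q2) is standard.

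For $v\in V_k$, the function $Tv$ lies in the instrument space, so $|G_kv|\asymp\|Tv\|_2$. Uniformly in $w$,
$$\sup_{|y|=1}|(L_ky)(w)|=\sup_{v\in V_k}\frac{|v(w)|}{|G_kv|}\asymp\Big(\sum_{|j|\le K}e^{2a|j|}\Big)^{1/2}\asymp e^{aK}. \tag{10}$$
Hence $\sigma_k\asymp\sigma_{\phi,k}\asymp e^{aK}$, and $\iota=0$.

For bounded $v$ we have $|G_k(v-F_kv)|\le Ce^{-aK}\|v\|$. It follows that $\|P_kv-F_kv\|\le C\|v\|$ and $\sigma_k|\Pi^\perp G_kv|\le C\|v\|$. So (Q3) holds for every $\lambda>0$, with $\theta=0$ or $\theta=1$ in the two cases. Take $\lambda$ and $b-1$ small. ∎

**The earlier hypotheses fail in this model.** Suppose also that $f_U$ is $C^1$ with $f_U'(0)\ne0$. Translation invariance gives
$$\int m(x,h)\,dx=\int\{F_U(\delta(w))-\gamma\}\,dw. \tag{11}$$
For $\delta(w)=K^{-\varsigma}\cos2\pi Kw$, it follows that $\|m(\cdot,h)\|_2\ge cK^{-2\varsigma}$, while $\|T\delta\|_2\le Ce^{-aK}$. So CP's Assumption 3.4(ii) and the tangential cone condition are both false.

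CP's quadratic approximation fails too. Take $X$ uniform, $k$ as in the existence proof above, and $v=LH'/\sqrt n$, which is their $u_n^*/\sqrt n$. Then $\|v\|\le\varepsilon_n$ and $\|v\|_2^2\ge c\varepsilon_n^2/k=n^{-o(1)}$. Expression (11) is proportional to one coordinate of $g$, and its second difference at $\hat h$ with step $v$ has order $\|v\|_2^2$. Hence $\max_\pm n\{\hat Q(\hat h\pm v)-\hat Q(\hat h)\}\ge n^{1-o(1)}$ with probability tending to one. Their expansion would make this quantity $O_P(1)$.

### Analytic triangular models at almost every quantile

The next result needs no latent index. Its instruments use $f_X$, which is known when the instrument is randomized.

**Proposition 2.** Let $Y=h_*(W)+U_*$ and $W=X+\eta\bmod1$, with $(U_*,\eta)$ independent of $X$. Suppose the density $f(u,v)$ of $(U_*,\eta)$ extends to a bounded function that is holomorphic in $u$ on a strip around $\mathbb R$. Put $c_j(u)=\int f(u,v)e^{2\pi ijv}dv$. Assume that, at one real point $u_1$ and for some $r>0$,
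$$|c_j(u_1)|\ge c\exp(-C|j|^r)\quad\text{for all }j.$$
Use the instrument space $V_k/f_X$ and the functional $\phi(h)=h(w_0)$. Then, for almost every $\gamma$, (Q2)–(Q4) hold in the basic case, and (C$_b$) holds for every $b>1+r$.

So, given (Q1) and (8), $s>2$ suffices under exponential decay. Under polynomial decay of any order, $s>1$ suffices.

*Proof.* Let $u_0$ be the $\gamma$-quantile of $U_*$, so that $h_0=h_*+u_0$. The distribution function of $U_*$ is Lipschitz, so it suffices to treat almost every $u_0$. Discard the countably many zeros of the $c_j$. The $j$th Fourier coefficient of $m(\cdot,h)$ is
$$\int e^{-2\pi ijw}\int_{u_0}^{u_0+\delta(w)}c_j(u)\,du\,dw .$$
The vector $g_k(h)$ is a uniformly well-conditioned linear transform of these coefficients for $|j|\le K$. Therefore $P_k=F_k$ and, as in (10), $\sigma_k^2\asymp\sigma_{\phi,k}^2\asymp\sum_{|j|\le K}|c_j(u_0)|^{-2}$. This gives (Q2)–(Q4). It also gives
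$$\|L_kR_k(h)\|\le\|\delta\|\sup_{|u-u_0|\le\|\delta\|}\ \sum_{|j|\le K}\Big|\frac{c_j(u)}{c_j(u_0)}-1\Big|. \tag{12}$$

Map the strip conformally onto the unit disc, sending $\mathbb R$ to $(-1,1)$ and $u_1$ to $0$. On compact intervals this changes only constants. After rescaling, $|c_j|\le1$ and $|c_j(0)|\ge e^{-CK^r}$ for $|j|\le K$. Fix $I=[-\tau,\tau]$ with $\tau<1$.

Factor $c_j$ as a Blaschke product, with zeros $z_i$, times $e^{\Phi}$ with $\operatorname{Re}\Phi\le0$. The bound at $0$ gives $\sum_i(1-|z_i|)\le CK^r$. By Harnack's inequality, it also gives $|\Phi'|\le CK^r$ on $I$. Each zero contributes at most $C(1-|z_i|)/|u-z_i|$ to $|c_j'/c_j|$. The zeros with $|z_i|>(1+\tau)/2$ thus contribute at most $CK^r$ in total, and there are at most $CK^r$ others. Hence, on $I$,
$$\sum_{|j|\le K}|c_j'/c_j|\le C\,\Sigma_K,\qquad \Sigma_K(u):=K^{1+r}+\sum_{z\in\mathcal Z_K}|u-z|^{-1},$$
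for a multiset $\mathcal Z_K$ of $O(K^{1+r})$ points.

Fix $b'\in(1+r,b)$, and then $\beta<1$ with $\beta b'>1+r$. Subadditivity of $x\mapsto x^\beta$ gives $\int_I\Sigma_K^\beta\le CK^{1+r}$. By Markov's inequality and Borel–Cantelli, almost every $u_0$ in the interior of $I$ satisfies $\Sigma_K(u_0)\le K^{b'}$ for all large powers of two $K$.

For such $u_0$ and $K$, every point of $\mathcal Z_K$ is at distance at least $K^{-b'}$ from $u_0$. So $\Sigma_K(u)\le2K^{b'}$ when $|u-u_0|\le K^{-b'}/2$. Integrating the logarithmic derivatives bounds the sum in (12) by $CK^{b'}|u-u_0|$ on that range. Rounding a general $K$ up to a power of two gives (C$_b$). Finally, let $\tau\uparrow1$ and $b\downarrow1+r$ along sequences. ∎

## 5. The threshold $\varsigma>b$ is sharp

**Theorem 3.** Fix $a>0$, $b>1$ and non-integers $1<s<\varsigma$. There is an NPQIV model in which $(U,W,X)$ has a $C^\infty$ density and the following holds. With the trigonometric sieve, $J=k$ and $\phi(h)=h(0)$, the model satisfies (Q1)–(Q4) in the basic case, satisfies (C$_b$), and has $\sigma_k\asymp e^{aK}$. Moreover:

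(a) If $s>b$, the conclusions of Theorem 2 hold for suitable $k_n$.

(b) If $\varsigma<b$, then for **every** $k_n\to\infty$ with $\varepsilon_n=O(1)$,
$$\mathrm{QLR}(h_0(0))\ge n^{1-o(1)}\quad\text{with probability tending to one.}$$

Since $s$ may be taken arbitrarily close to $\varsigma$, the transition occurs at $\varsigma=b$. In particular, CP's Condition 6.3 cannot simply be deleted, however smooth the densities are. We do not claim that the other terms in the smoothness requirement of Theorem 2 are sharp.

*Proof. The model.* Let $e_l(w)=\sqrt2\cos(2\pi2^lw)$, and put
$$h_0=\sum_{l\ge1}2^{-l\varsigma}e_l\in C^\varsigma,\qquad \ell=\epsilon\sum_{l\ge1}2^{lb}e^{-a2^l}e_l .$$
Fix $D>\|h_0\|_{C^s}$. Let $\Psi>0$ be the Poisson kernel with Fourier coefficients $e^{-a|j|}$, and let $\Delta$ denote convolution with $\Psi$.

Let $f_0$ be a smooth, bounded, even density that equals a constant $c_0>0$ on $[-3D,3D]$. Let $f_1$ be smooth, odd and supported in $[-3D,3D]$, with $f_1(u)=2c_0u$ on $[-2D,2D]$ and $\int_0^\infty f_1=0$. Take $X$ uniform, and let $(U,W)$ given $X=x$ have density
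$$f_0(u)\Psi(w-x)+f_1(u)\ell(x).$$
For small $\epsilon>0$ this is a density, and $P(U\le0\mid X)=1/2$. On $\mathcal H$ we have $\|\delta\|\le2D$, so
$$m(\cdot,h)=c_0\big(\Delta\delta+\|\delta\|_2^2\,\ell\big).$$

If $m(\cdot,h)=0$, then $\langle\delta,e_l\rangle=-\epsilon2^{lb}\|\delta\|_2^2$ for all $l$, which forces $\delta=0$. So $h_0$ is identified. Also $P_k=F_k$, and
$$L_kR_k(h)=\|\delta\|_2^2\,\kappa,\qquad \kappa=\epsilon\sum_{2^l\le K}2^{lb}e_l,\qquad \|\kappa\|\asymp\|\kappa\|_2\asymp k^b.$$
Together with (10), this proves the stated conditions and part (a).

*The population minimizer.* Now let $\varsigma<b$, and write $|\cdot|$ for the $L^2$ norm. Put $h=F_kh_0+\beta$ with $\beta\in V_k$, and $B=|h_0-F_kh_0|\asymp k^{-\varsigma}$. Then $|g(h)|=2c_0|y(\beta)|$, where
$$y(\beta)=\Delta\{\beta+(B^2+|\beta|^2)\kappa\}.$$
For $\mu>0$ define
$$\kappa_\mu=\Delta^2(\Delta^2+2\mu)^{-1}\kappa,\qquad x_\mu=\frac1{2\langle\kappa,\kappa_\mu\rangle},\qquad \Theta(\mu)=x_\mu-x_\mu^2|\kappa_\mu|^2 .$$
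Since $|\kappa_\mu|^2\le\langle\kappa,\kappa_\mu\rangle$, we have $x_\mu/2\le\Theta(\mu)\le x_\mu$. As $\mu\to\infty$, $\Theta(\mu)\to\infty$. As $\mu\downarrow0$, $\Theta(\mu)\to1/(4|\kappa|^2)\asymp k^{-2b}$, which is below $B^2$ for large $k$.

Choose $\mu$ with $\Theta(\mu)=B^2$, and set $\beta^*=-x_\mu\kappa_\mu$ and $y^*=y(\beta^*)$. Then
$$B^2+|\beta^*|^2=x_\mu\le2B^2,\qquad \Delta y^*=-2\mu\beta^*,\qquad \langle\Delta y^*,\kappa\rangle=\mu .$$
The last two identities give $\langle y^*,y(\beta)-y^*\rangle=\mu|\beta-\beta^*|^2$. Hence, for every $\beta\in V_k$,
$$|y(\beta)|^2\ge|y^*|^2+2\mu|\beta-\beta^*|^2. \tag{13}$$
The function $\beta^*$ has only the frequencies $2^l\le K$, and $|\beta^*|\le B$. So $\|\beta^*\|_{C^s}\le Ck^{s-\varsigma}$, and $F_kh_0+\beta^*\in\mathcal H$ for large $k$.

*A lower bound on $\mu$.* Let $j$ be the least power of two with $\epsilon j^b\ge1/B$. Then $j=O(k^{\varsigma/b})=o(k)$. Keeping only frequency $j$ in the inner product,
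$$\frac1{B^2}\cdot\frac{e^{-2aj}}{e^{-2aj}+2\mu}\le\langle\kappa,\kappa_\mu\rangle=\frac1{2x_\mu}\le\frac1{2B^2}.$$
Thus $2\mu\ge e^{-2aj}=e^{-o(k)}$.

*The gap under the null.* The constraint $h(0)=h_0(0)$ means $\beta(0)=(h_0-F_kh_0)(0)\ge ck^{-\varsigma}$, whereas $\beta^*(0)\le0$. Since $v(0)^2\le k|v|^2$ on $V_k$, the constraint forces $|\beta-\beta^*|^2\ge ck^{-2\varsigma-1}$. By (13), the restricted and unrestricted infima of $|g|^2$ differ by at least $e^{-o(k)}$.

The condition $\varepsilon_n=O(1)$ forces $k=O(\log n)$, so this gap is at least $n^{-o(1)}$. Lemma 2 with $r=2D$, together with the bounds on $\xi$ and $\hat\Gamma$, gives
$$\sup_{\mathcal H\cap V_k}\big|\hat Q-|g|^2\big|=O_P(n^{-1/3}).$$
This proves (b). ∎

## References

- Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. *Econometrica* 84.
- Bates, D. and Watts, D. (1980). Relative curvature measures of nonlinearity. *J. Roy. Statist. Soc. B* 42.
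- Chen, X. and Christensen, T. (2018). Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. *Quantitative Economics* 9.
- Chen, X. and Pouzo, D. (2015). Sieve Wald and QLR inferences on semi/nonparametric conditional moment models. *Econometrica* 83; arXiv:1411.1144.
- Chen, X., Pouzo, D. and Powell, J. (2019). Penalized sieve GEL for weighted average derivatives of nonparametric quantile IV regressions. arXiv:1902.10100.
- Chernozhukov, V., Newey, W. and Santos, A. (2023). Constrained conditional moment restriction models. *Econometrica* 91.
- de Hoop, M., Qiu, L. and Scherzer, O. (2015). An analysis of a multi-level projected steepest descent iteration for nonlinear inverse problems in Banach spaces subject to stability constraints. *Numer. Math.* 129.
- Deuflhard, P. and Heindl, G. (1979). Affine invariant convergence theorems for Newton's method and extensions to related methods. *SIAM J. Numer. Anal.* 16.
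- Gagliardini, P. and Scaillet, O. (2012). Nonparametric instrumental variable estimation of structural quantile effects. *Econometrica* 80.
- Hanke, M., Neubauer, A. and Scherzer, O. (1995). A convergence analysis of the Landweber iteration for nonlinear ill-posed problems. *Numer. Math.* 72.
- Kaltenbacher, B., Neubauer, A. and Scherzer, O. (2008). *Iterative Regularization Methods for Nonlinear Ill-Posed Problems*. de Gruyter.
- Kankanala, S. (2025). Generalized Bayes in conditional moment restriction models. arXiv:2510.01036.
- Tropp, J. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8.
- van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.
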